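\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Tr}{Tr}

\title[A short proof of maximal regularity estimates]{A short proof of maximal regularity estimates for quasilinear evolution equations via a differential inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the global maximal regularity theorem of Goffi and Leonori for parabolic equations of $p$-Laplacian type with a sublinear gradient term, a source in $L^m$ and Neumann conditions on a convex domain. The equation is tested once and is never differentiated. Two elementary inequalities at fixed time show that a power of a Lebesgue norm of the gradient satisfies a linear differential inequality, and all the estimates follow from Gronwall's lemma. The argument covers wider ranges of $m$ and of the gradient growth. We also correct two details of the original statement, and show by examples that this is necessary.
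\end{abstract}

\maketitle

\section{Introduction}

This note is about a priori bounds for the first and second space derivatives of solutions to Neumann problems modeled on
\begin{equation}\label{model}
\begin{cases}
\partial_t u-\dive(|Du|^{p-2}Du)=|Du|^\gamma+f(x,t)&\text{in }Q_T=\Omega\times(0,T),\\
\partial_\nu u=0&\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)=u_0&\text{in }\Omega.
\end{cases}
\end{equation}
Throughout, $p>1$, $N\ge1$, $0<T<\infty$, and $\Omega\subset\R^N$ is a bounded convex open set with $C^1$ boundary and outer unit normal $\nu$. Suppose that $f\in L^m(Q_T)$ and
\begin{equation}\label{GLrange}
0\le\gamma<\max\Big\{\frac p2,\ p-1-\frac{p-2}{N+2}\Big\},\qquad
m_p:=\max\Big\{2,\frac{Np+4}{N(p-1)+2}\Big\}<m<N+2.
\end{equation}
Under these conditions Goffi and Leonori \cite[Theorem 2.2]{GL} obtained the maximal regularity estimate
\begin{equation}\label{modelest}
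\|Du\|_{L^q(Q_T)}\le C_1+C_2\|f\|_{L^m(Q_T)}^{\frac{1}{p-1-\frac{p-2}{N+2}}},\qquad q=\frac{m\,(N(p-1)+p)}{N+2-m},
\end{equation}
where $C_1$ depends on $u_0$. Their theorem also bounds $Du$ in $L^\infty(0,T;L^\rho(\Omega))$ and $|Du|^\omega Du$ in $L^2(0,T;H^1(\Omega))$, for explicit $\rho$ and $\omega$. Our purpose is to give a simpler proof of these three estimates. It works in the larger range
\begin{equation}\label{range}
0\le\gamma<\max\Big\{\frac p2,\ p-1\Big\},\qquad 2\le m<N+2,
\end{equation}
see Theorem \ref{main}, and the same lines treat $m=N+2$, see Theorem \ref{endpoint}. Two details of the statement in \cite{GL} need correction; they are described in Remark \ref{corrections}.

\medskip

Several results are close to \eqref{modelest}. Sources of low summability were studied in \cite{BDGO}. Cianchi and Maz'ya \cite{CMpar} proved the second-order estimate for $m=2$ under Dirichlet conditions. Arora and Shmarev \cite{AS} obtained the preservation of gradient integrability, with weighted second-order bounds, for Dirichlet problems with variable exponent. Andrade, B\"ogelein, Duzaar and Moring \cite{ABDM} recently reached the exponent $q$ in the interior, for systems with VMO coefficients and $p>\frac{2N}{N+2}$, by comparison estimates and intrinsic coverings.

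The proof in \cite{GL} uses the integral Bernstein method of \cite{DF,Lions}; for Neumann problems on convex sets see also the earlier paper \cite{AR}. It derives a nonlinear Bochner identity for $|Du|^2$, converts it into a weighted integral identity, and extracts a coercive part according to the monotonicity of the diffusion coefficient. The derivative that has fallen on the right-hand side is then removed by parts. A parabolic embedding and an absorption of space-time norms conclude the argument.

\medskip

We do without the Bochner identity and the parabolic embedding. We test the equation with the $\rho$-Laplacian of $u$ and leave both operators in divergence form. By convexity of $\Omega$, the integral of the product of the two divergences dominates that of the trace of the product of the two Jacobians, and this trace is a sum of squares. The right-hand side is estimated at each fixed time, using only the Sobolev--Poincar\'e inequality in $W^{1,1}(\Omega)$. The outcome is the linear inequality
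\[
y'(t)\le Cy(t)+C\|f(t)\|_{L^m(\Omega)}^m,\qquad\text{where}\quad y(t)\simeq 1+\|Du(t)\|_{L^\rho(\Omega)}^{m(p-1)-(p-2)}.
\]

The individual tools are known. Our multiplier is that of the Bernstein method after an integration by parts. The divergence identity and the sign of its boundary term are classical, see \cite[Section 3.1.1]{Gr}. Haarala and Sarsa \cite[Remarks 3.1 and 3.2]{HS} record the identity for two vector fields. They combine its one-field case with the sum-of-squares observation to shorten the proof of an inequality of Cianchi and Maz'ya \cite{CMell}; see also \cite[Lemma 3.1]{GM}. Lemma \ref{twofields} is the two-field version of their argument. Lemma \ref{interp} uses the standard device of applying the $W^{1,1}$ inequality to a power, as in \cite{Ni}. What this note contributes is the reduction of the whole theorem to these two facts and one scalar differential inequality.

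\section{Assumptions and main results}

The diffusion coefficient is a function $\alpha\in C^1((0,\infty))$ for which there are $\underline\alpha>0$ and $i_\alpha>-1$ with
\begin{equation}\label{alpha}
\alpha(s)\ge\underline\alpha\,s^{\frac{p-2}2},\qquad 2s\alpha'(s)\ge i_\alpha\,\alpha(s)\qquad\text{for all }s>0.
\end{equation}
The corresponding upper bounds and the $C^2$ regularity of $\alpha$, which are assumed in \cite{GL}, will not be needed. As in \cite{GL}, the estimates concern classical solutions of the regularized problem
\begin{equation}\label{P}
\begin{cases}
\partial_t u-\dive(\alpha(v^2)Du)=v^\gamma+f&\text{in }Q_T,\\
\partial_\nu u=0&\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)=u_0&\text{in }\Omega,
\end{cases}
\qquad\qquad v:=(\eps+|Du|^2)^{1/2},
\end{equation}
and are uniform in $\eps\in(0,1]$. Precisely, when $u_0\in W^{1,\rho}(\Omega)$, a solution is a function such that $u$, $\partial_tu$, $Du$, $D^2u$ are continuous on $\overline\Omega\times(0,T)$, the first two lines of \eqref{P} hold pointwise, and $u(t)\to u_0$ in $W^{1,\rho}(\Omega)$ as $t\to0$.

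For $2\le m<N+2$ we set
\begin{equation}\label{exponents}
\theta=1-\frac{m-2}N\in(0,1],\quad \rho=\frac{m(p-1)-(p-2)}{\theta},\quad q=\rho+p-2+\frac{2\rho}N,\quad \omega=\frac{\rho+p-4}2 .
\end{equation}
These $\rho$, $q$, $\omega$ are the exponents of \cite{GL}. Substituting the value of $\rho$ gives
\begin{equation}\label{identities}
q=\frac{m\,(N(p-1)+p)}{N+2-m},\qquad \rho-p=\Big(1-\frac2m\Big)q .
\end{equation}
In particular $\rho\ge p$ and $\omega\ge p-2>-1$. We keep the usual notation $\|\cdot\|_{L^q}$ if $q<1$, which can happen only outside the range \eqref{GLrange}.

\begin{thm}\label{main}
Assume \eqref{range} and \eqref{alpha}, and let $f\in L^m(Q_T)$ and $u_0\in W^{1,\rho}(\Omega)$. Every solution of \eqref{P} satisfies
\begin{align}
\|Du\|_{L^q(Q_T)}&\le C\Big(1+\|f\|_{L^m(Q_T)}^{\frac1{p-1-\frac{p-2}{N+2}}}+\|Du_0\|_{L^\rho(\Omega)}^{1-\frac{p-2}q}\Big),\label{e1}\\
\|Du\|_{L^\infty(0,T;L^\rho(\Omega))}&\le C\Big(1+\|f\|_{L^m(Q_T)}^{\frac m{m(p-1)-(p-2)}}+\|Du_0\|_{L^\rho(\Omega)}\Big),\label{e2}\\
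\|v^\omega Du\|_{L^2(0,T;H^1(\Omega))}&\le C\Big(1+\|f\|_{L^m(Q_T)}^{\frac{Nm}{2(N+2-m)}}+\|Du_0\|_{L^\rho(\Omega)}^{\frac\rho2}\Big),\label{e3}
\end{align}
where $C$ depends only on $\Omega,N,T,p,\gamma,m,\underline\alpha,i_\alpha$. If $\omega\ge0$, then \eqref{e3} also holds with $|Du|^\omega Du$ in place of $v^\omega Du$.
\end{thm}

\begin{rem}
The range \eqref{range} contains \eqref{GLrange}. It adds the values $2\le m\le m_p$, which for $p>\frac{2N}{N+2}$ are among those left open in \cite[Remark 2.6]{GL}. For $p>2$ it also adds $p-1-\frac{p-2}{N+2}\le\gamma<p-1$. The power of $\|f\|_{L^m}$ in \eqref{e3} is half of the one in \cite{GL}, so that this bound is stronger.
\end{rem}

\begin{rem}\label{corrections}
Theorem \ref{main} implies \cite[Theorem 2.2]{GL} as printed, except in two cases in which the printed assertion is false.

(a) The power of $\|Du_0\|_{L^\rho}$ in \eqref{e1} is
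\[
1-\frac{p-2}q=\frac{m(p-1)-(p-2)}{m(p-1)-m\frac{p-2}{N+2}},\qquad\text{whereas \cite{GL} has}\qquad\frac{m(p-1)-(p-2)}{m(p-1)-2\frac{p-2}{N+2}}.
\]
For $p\le2$ the first number does not exceed the second, so \eqref{e1} implies the printed bound. For $p>2$ and $m>2$ the second number is smaller, presumably through a misprint. Example \ref{ex1} shows that the first cannot be lowered.

(b) In \cite{GL} the second-order estimate for \eqref{P} is written for $|Du|^\omega Du$ whatever the sign of $\omega$. If $\omega<0$, which occurs for $p<2$ and $m$ near $m_p$, it fails for every $\eps>0$ by Example \ref{ex2}, and the regularized weight is needed. Nothing is lost in the limit problem. Indeed, let $\eps\to0$ along solutions $u_\eps$ with bounded data and $Du_\eps\to Du$ a.e., as in \cite[Section 6]{GL}. Since $\omega>-1$, we have $v_\eps^\omega Du_\eps\to|Du|^\omega Du$ a.e. By weak lower semicontinuity, \eqref{e3} passes to $|Du|^\omega Du$ for either sign of $\omega$.
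\end{rem}

At the endpoint $m=N+2$ the gradient inherits arbitrarily high integrability from the initial datum.

\begin{thm}\label{endpoint}
Let $\gamma$ and $\alpha$ be as in Theorem \ref{main}. Let $r>N(p-1)+p$, $f\in L^{N+2}(Q_T)$ and $u_0\in W^{1,r}(\Omega)$. Every solution of \eqref{P} satisfies
\[
\|Du\|_{L^\infty(0,T;L^r(\Omega))}+\big\|v^{\frac{r+p-4}2}Du\big\|_{L^2(0,T;H^1(\Omega))}^{2/r}
\le C\Big(1+\|f\|_{L^{N+2}(Q_T)}^{\frac1{p-1-\frac{p-2}{N+2}}}+\|Du_0\|_{L^r(\Omega)}\Big),
\]
where $C$ depends only on $\Omega,N,T,p,\gamma,r,\underline\alpha,i_\alpha$.
\end{thm}

\begin{rem}
By H\"older's inequality, if $u_0\in W^{1,r}(\Omega)$ for all finite $r$, then the inequality in \eqref{modelest} holds with $m=N+2$ and every finite $q$. This is the model estimate of \cite{GL} at the endpoint. We do not claim the powers of $\|Du_0\|$ and of $\|f\|$ printed, respectively, in the first and third estimates of \cite[Theorem 2.5]{GL}: for the heat equation they are incompatible with the scaling $u\mapsto\lambda u$.
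\end{rem}

\section{Preliminary estimates at fixed time}\label{prelim}

The equation plays no role in this section. We fix $\rho\ge p$ and a function $u\in C^2(\overline\Omega)$ with $\partial_\nu u=0$ on $\partial\Omega$. With $v=(\eps+|Du|^2)^{1/2}$, we define
\[
A=\alpha(v^2)Du,\qquad B=v^{\rho-2}Du,\qquad Y=1+\int_\Omega v^\rho\,dx,\qquad Z=1+\int_\Omega v^{\rho+p-4}|D^2u|^2\,dx .
\]
We write $(DX)_{ij}=\partial_jX_i$ for a vector field $X$. Here and in Section \ref{proofs}, the positive constants $c,C$ may change from line to line and do not depend on $\eps$, $u$, $f$.

\begin{lemma}\label{twofields}
We have
\[
\int_\Omega\dive A\,\dive B\,dx\ge c\int_\Omega v^{\rho+p-4}|D^2u|^2\,dx .
\]
\end{lemma}

\begin{proof}
By the chain rule, $DA=P\,D^2u$ and $DB=R\,D^2u$, where
\[
P=\alpha(v^2)I+2\alpha'(v^2)\,Du\otimes Du,\qquad R=v^{\rho-2}I+(\rho-2)v^{\rho-4}\,Du\otimes Du .
\]
From \eqref{alpha} and $|Du|\le v$ we get $P\ge\underline\alpha\min\{1,1+i_\alpha\}v^{p-2}I$ and $R\ge\min\{1,\rho-1\}v^{\rho-2}I$. At a given point, $P$ and $R$ are both diagonal in an orthonormal basis that diagonalizes $Du\otimes Du$. In this basis
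\begin{equation}\label{squares}
\Tr(DA\,DB)=\sum_{i,j}P_{ii}R_{jj}(\partial_{ij}u)^2\ge c\,v^{\rho+p-4}|D^2u|^2 .
\end{equation}

For a smooth field $X$ one has $\dive\big((\dive X)B-(DX)B\big)=\dive X\dive B-\Tr(DX\,DB)$, because the second derivatives of $X$ cancel. We integrate, use $B\cdot\nu=0$, and let $X\to A$ in $C^1(\overline\Omega)$. This gives
\begin{equation}\label{ibp}
\int_\Omega\dive A\,\dive B\,dx=\int_\Omega\Tr(DA\,DB)\,dx-\int_{\partial\Omega}(DA)B\cdot\nu\,dS .
\end{equation}
On $\partial\Omega$ we have $P\nu=\alpha(v^2)\nu$, so that $(DA)B\cdot\nu=\alpha(v^2)v^{\rho-2}\,D^2u\,Du\cdot\nu$. By \eqref{squares} and \eqref{ibp}, it remains to check that $D^2u\,Du\cdot\nu\le0$ at each $x_0\in\partial\Omega$.

The field $Du$ is continuous and tangent to $\partial\Omega$. Peano's theorem, applied in a chart, gives a curve $x(s)\in\partial\Omega$, $|s|$ small, with $x(0)=x_0$ and $x'=Du(x)$ (a constant curve if $N=1$). By this equation the curve is $C^2$, and $x''(0)=D^2u\,Du\,(x_0)$. Since $\Omega$ is convex, $s\mapsto x(s)\cdot\nu(x_0)$ has a maximum at $s=0$. Hence $x''(0)\cdot\nu(x_0)\le0$.
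\end{proof}

The second lemma is an inequality of Gagliardo--Nirenberg type. Theorem \ref{main} needs only the cases $n=N$ and $n=\infty$.

\begin{lemma}\label{interp}
For every $n\in[N,\infty]$, not necessarily an integer,
\[
\int_\Omega v^{\rho+p-2+\frac{2\rho}n}\,dx\le C\,Y^{\frac2n}Z .
\]
\end{lemma}

\begin{proof}
Let $n'$ be the conjugate exponent of $n$. If $X\in C^1(\overline\Omega;\R^N)$ is tangent to $\partial\Omega$, then $\int_\Omega X_i\,dx=-\int_\Omega x_i\dive X\,dx$, so its mean satisfies $|X_\Omega|\le C\|DX\|_{L^1(\Omega)}$. The Sobolev--Poincar\'e inequality $\|X-X_\Omega\|_{L^{n'}(\Omega)}\le C\|DX\|_{L^1(\Omega)}$, valid as $n\ge N$, therefore yields
\begin{equation}\label{sob}
\|X\|_{L^{n'}(\Omega)}\le C\|DX\|_{L^1(\Omega)} .
\end{equation}
Put $s=\rho+p-2+\frac{2\rho}n$, $J=\int_\Omega v^s\,dx$, $k=s-\frac\rho n>0$, and take $X=v^{k-1}Du$. Since $\eps\le1$, we have $v^k\le C(1+|X|)$. Moreover
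\[
|DX|\le Cv^{k-1}|D^2u|=C\,v^{\frac s2}\,v^{\frac{\rho+p-4}2}|D^2u| ,
\]
so that $\|DX\|_{L^1(\Omega)}\le CJ^{1/2}Z^{1/2}$. By H\"older's inequality, \eqref{sob} and Young's inequality,
\[
J\le Y^{\frac1n}\|v^k\|_{L^{n'}(\Omega)}\le CY^{\frac1n}\big(1+J^{\frac12}Z^{\frac12}\big)\le\tfrac12J+CY^{\frac2n}Z,
\]
where we used $Y,Z\ge1$. As $J$ is finite, the lemma follows.
\end{proof}

\section{A priori estimates via a differential inequality}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Section \ref{prelim} to $u(\cdot,t)$, with $\rho$ as in \eqref{exponents}. The function $Y$ is continuous on $[0,T)$, and on $(0,T)$
\[
Y'=-\rho\int_\Omega\partial_tu\,\dive B\,dx .
\]
Indeed, by the convexity of $\xi\mapsto(\eps+|\xi|^2)^{\rho/2}$ and an integration by parts, $Y(t+h)-Y(t)$ lies between the values of $-\rho\int_\Omega(u(t+h)-u(t))\dive B(\tau)\,dx$ at $\tau=t$ and $\tau=t+h$. It suffices to divide by $h$ and let $h\to0$.

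We substitute $\partial_tu=\dive A+v^\gamma+f$. Lemma \ref{twofields}, the bound $|\dive B|\le Cv^{\rho-2}|D^2u|$ and Young's inequality give
\begin{equation}\label{energy}
Y'+cZ\le C+C\int_\Omega\big(v^{2\gamma}+f^2\big)v^{\rho-p}\,dx .
\end{equation}
Let $\delta>0$. By \eqref{range} we have $0\le2\gamma+\rho-p<\max\{\rho,\rho+p-2\}$. Hence Lemma \ref{interp} with $n=\infty$ gives
\[
\int_\Omega v^{2\gamma+\rho-p}\,dx\le\delta\int_\Omega\big(v^\rho+v^{\rho+p-2}\big)\,dx+C_\delta\le C\delta Z+C_\delta Y .
\]
Next, let $F(t)=\int_\Omega|f(x,t)|^m\,dx$ and recall that $\rho-p=(1-\frac2m)q$. H\"older's inequality, Lemma \ref{interp} with $n=N$ and Young's inequality give
\[
\int_\Omega f^2v^{\rho-p}\,dx\le F^{\frac2m}\Big(\int_\Omega v^q\,dx\Big)^{1-\frac2m}\le CF^{\frac2m}\big(Y^{\frac2N}Z\big)^{1-\frac2m}\le\delta Z+C_\delta FY^{1-\theta}.
\]
(For $m=2$ the left-hand side is just $F$.) We choose $\delta$ small, and \eqref{energy} becomes
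\begin{equation}\label{ode}
Y'+cZ\le CY+CFY^{1-\theta}.
\end{equation}

In particular $(Y^\theta)'\le CY^\theta+CF$. By Gronwall's lemma, $Y\le CM$ on $(0,T)$, where
\[
M:=1+\|f\|_{L^m(Q_T)}^{m/\theta}+\|Du_0\|_{L^\rho(\Omega)}^\rho .
\]
We insert this bound in \eqref{ode} and integrate. Since $\int_0^TF\,dt\le M^\theta$, we obtain
\begin{equation}\label{final}
\sup_{(0,T)}Y+\int_0^TZ\,dt\le CM .
\end{equation}

All three estimates are contained in \eqref{final}. The bound on $Y$ is \eqref{e2}. Lemma \ref{interp} with $n=N$ gives $\iint_{Q_T}v^q\,dx\,dt\le CM^{\frac{N+2}N}$. This is \eqref{e1}, because by \eqref{exponents} and \eqref{identities}
\[
\frac m\theta\cdot\frac{N+2}{Nq}=\frac{N+2}{N(p-1)+p}=\frac1{p-1-\frac{p-2}{N+2}},\qquad \rho\cdot\frac{N+2}{Nq}=1-\frac{p-2}q .
\]
Finally, let $V=v^\omega Du$, or $V=|Du|^\omega Du$ if $\omega\ge0$. In both cases $|V|^2\le v^{\rho+p-2}$ and $|DV|^2\le Cv^{\rho+p-4}|D^2u|^2$. Thus $\|V(t)\|_{H^1(\Omega)}^2\le CZ(t)$ by Lemma \ref{interp} with $n=\infty$, and \eqref{e3} follows.
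\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoint}]
Apart from the values of the constants, the dimension entered the previous proof only through Lemma \ref{interp} and the algebraic relations \eqref{exponents}, \eqref{identities}. We may therefore replace $N$ there by any real $n\ge N$ with $m<n+2$. Take $m=N+2$ and define $n>N$ by
\[
1-\frac Nn=\frac{N(p-1)+p}{r}.
\]
Then $\theta=1-\frac Nn$ and $\rho=r$, and the resulting estimates \eqref{e2} and \eqref{e3} give the claim.
\end{proof}

\section{Two examples}

The examples below justify Remark \ref{corrections} and are not used in the proofs above. In both, $\Omega$ is a ball, $\alpha(s)=s^{(p-2)/2}$, $\gamma=0$, and $\phi\in C_c^\infty(\Omega)$ is not identically zero. We fix $\eps\in(0,1]$ and let a parameter $k$ tend to infinity. Constants may depend on everything but $k$.

\begin{ex}\label{ex1}
\emph{For $p>2$ the power of $\|Du_0\|_{L^\rho}$ in \eqref{e1} cannot be lowered.} Take $f=-1$ and $u_0=k\phi$. Then \eqref{P} is the homogeneous regularized $p$-Laplace equation with smooth compatible data, and it has a classical solution $u$, see \cite[Chapter XIII]{Li}. Set
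\[
g(t)=\int_\Omega Du\cdot D\phi\,dx=-\int_\Omega u\,\Delta\phi\,dx,\qquad\text{so that}\qquad g'(t)=\int_\Omega v^{p-2}Du\cdot D\Delta\phi\,dx .
\]
Since $q>p-1>1$, we have $|g|\le C\|v(t)\|_{L^q(\Omega)}$ and $|g'|\le C\|v(t)\|_{L^q(\Omega)}^{p-1}$. Hence $G=|g|^{q-p+2}$ satisfies $G+|G'|\le C\big(1+\|v(t)\|_{L^q(\Omega)}^q\big)$, and
\[
c\,k^{q-p+2}=G(0)\le\int_0^T\Big(\frac GT+|G'|\Big)dt\le C\big(1+\|Du\|_{L^q(Q_T)}^q\big).
\]
Thus $\|Du\|_{L^q(Q_T)}\ge c\,k^{1-\frac{p-2}q}$ for large $k$, while $f$ is fixed and $\|Du_0\|_{L^\rho(\Omega)}=Ck$.
\end{ex}

\begin{ex}\label{ex2}
\emph{For $\omega<0$ the weight $v^\omega$ in \eqref{e3} cannot be replaced by $|Du|^\omega$.} The time-independent functions $u_k=k^{-2}\phi(x)\cos(kx_1)$ satisfy, for large $k$,
\[
|Du_k|\le C/k,\qquad|D^2u_k|\le C,\qquad\|D^2u_k\|_{L^2(\Omega)}\ge c .
\]
As $\eps$ is fixed, they solve \eqref{P} with smooth sources and initial gradients that are bounded uniformly in $k$. On $\{Du_k\ne0\}$, since $-1<\omega<0$,
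\[
\big|D(|Du_k|^\omega Du_k)\big|\ge(1+\omega)|Du_k|^\omega|D^2u_k|\ge c\,k^{-\omega}|D^2u_k| ,
\]
and $D^2u_k=0$ a.e.\ on $\{Du_k=0\}$. Therefore $\||Du_k|^\omega Du_k\|_{L^2(0,T;H^1(\Omega))}\ge c\,k^{-\omega}\to\infty$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AR} N.~D. Alikakos and R. Rostamian, \emph{Gradient estimates for degenerate diffusion equations. I}, Math. Ann. \textbf{259} (1982), 53--70.

\bibitem{ABDM} P. Andrade, V. B\"ogelein, F. Duzaar and K. Moring, \emph{Calder\'on--Zygmund estimates for parabolic $p$-Laplacian systems with non-divergence form right-hand sides}, arXiv:2604.21727.

\bibitem{AS} R. Arora and S. Shmarev, \emph{Global gradient estimates for solutions of parabolic equations with nonstandard growth}, arXiv:2407.20133.

\bibitem{BDGO} L. Boccardo, A. Dall'Aglio, T. Gallou\"et and L. Orsina, \emph{Nonlinear parabolic equations with measure data}, J. Funct. Anal. \textbf{147} (1997), 237--258.

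\bibitem{CMell} A. Cianchi and V. Maz'ya, \emph{Second-order $L^2$-regularity in nonlinear elliptic problems}, arXiv:1703.07446.

\bibitem{CMpar} A. Cianchi and V. Maz'ya, \emph{Second-order regularity for parabolic $p$-Laplace problems}, J. Geom. Anal. \textbf{30} (2020), 1565--1583; arXiv:1810.08153.

\bibitem{DF} E. DiBenedetto and A. Friedman, \emph{Regularity of solutions of nonlinear degenerate parabolic systems}, J. Reine Angew. Math. \textbf{349} (1984), 83--128.

\bibitem{GL} A. Goffi and T. Leonori, \emph{On maximal regularity estimates for quasilinear evolution equations via the integral Bernstein method}, accepted in Indiana Univ. Math. J.; arXiv:2310.15949. Statements and numbering refer to the arXiv text.

\bibitem{Gr} P. Grisvard, \emph{Elliptic problems in nonsmooth domains}, Pitman, Boston, 1985.

\bibitem{GM} U. Guarnotta and S. Mosconi, \emph{A general notion of uniform ellipticity and the regularity of the stress field for elliptic equations in divergence form}, arXiv:2105.12546.

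\bibitem{HS} A. Haarala and S. Sarsa, \emph{Global second order Sobolev-regularity of $p$-harmonic functions}, arXiv:2204.13550.

\bibitem{Li} G.~M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, River Edge, 1996.

\bibitem{Lions} P.-L. Lions, \emph{Quelques remarques sur les probl\`emes elliptiques quasilin\'eaires du second ordre}, J. Analyse Math. \textbf{45} (1985), 234--254.

\bibitem{Ni} L. Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{13} (1959), 115--162.

\end{thebibliography}

\end{document}
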